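\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On the absence of a generic power law between the recurrence
and Lyapunov times in the chaotic layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The joint statistics of the recurrence time $T_r$ and the local Lyapunov
time $T_L$ are studied in the chaotic layer of a nonlinear resonance under
fast forcing. For a Baire-generic smooth map near the separatrix map, it is
proved that every law $T_r=T_L^{\beta+o(1)}$ with $1\le\beta\le 7/5$ holds,
with probability tending to one, on its own sequence of time scales. Hence
neither the quadratic law nor any other power law holds asymptotically.
On the same scales, the share of recurrences longer than $t$ exceeds
$1/(t\ln t)$, so there is no generic decay exponent greater than one either.
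\end{abstract}

Key words: separatrix map, Poincar\'e recurrences, Lyapunov exponents,
stickiness, homoclinic tangency.

\section{Introduction}

In simulations of small bodies of the Solar system, the time $T_r$ of a
sudden orbital change often correlates with the Lyapunov time as
$T_r\propto T_L^\beta$, with $\beta$ between $1.7$ and
$1.9$~\cite{LFM92,LD93}. Morbidelli and Froeschl\'e~\cite{MF96}, who varied
the strength of the perturbation, saw no reason for a universal exponent.
Shevchenko~\cite{S98} fixed the system instead and measured $T_L$ on each
recurrence separately. From Chirikov's scaling theory of the chaos
border~\cite{C91} he derived, heuristically, the relationship
\begin{equation}
T_r\propto T_L^2 ,
\label{quad}
\end{equation}
and proposed that it is generic for long recurrences in the chaotic layer.

Later he found a quasilinear relationship for the Kepler map in physical
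time, but retained Eq.~(\ref{quad}) for the separatrix map~\cite{S10}; see
also~\cite{SRML20}. Exponential and power laws have been obtained by varying
the parameters of the Arnold model~\cite{CGS22}. A companion hypothesis is
that the share of recurrences longer than $t$ decays as $t^{-\gamma}$ with a
universal $\gamma$, estimated as $3/2$~\cite{C91} or $1.57$~\cite{CK08}. All
these statements rest on scaling assumptions, statistical models or
computation. I know of no theorem on the ``$T_L$~--- $T_r$'' statistics in
such a layer.

Here the question whether Eq.~(\ref{quad}) is generic is answered for fast
forcing, with ``generic'' taken in the sense of Baire category. The answer
is negative, and no other exponent can replace $2$: one and the same
generic map obeys a continuum of different power laws on different time
scales. Nothing is assumed about ergodicity or about the structure of the
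border.

The proof borrows several ideas. Persistent tangencies are due to
Newhouse~\cite{N79} and, for the standard map, to Duarte~\cite{D94}.
Raising the order of a tangency is due to Gonchenko, Turaev and
Shilnikov~\cite{GTS07}. Flat tangencies and products of shears have been
used to produce prescribed dynamics in~\cite{GTS07,GT10,BT19}, and
perturbations of a slow translation in~\cite{BGH}. The comparison of a
strongly twisting map with a random walk follows the method of standard
pairs~\cite{DS13,BDZ20}. I prove the versions that are needed. The new
elements are a trap with a prescribed exponent $\beta$, and a way to connect
it to the layer so that it outweighs all other sources of long recurrences.

\section{Measuring the two times}

Write the separatrix map (SM) on the cylinder, $x$ modulo $2\pi$, as
\begin{equation}
f=\mathcal T\circ G,\qquad
\mathcal T(x,y)=(x-\lambda\ln|y|+c,\;y).
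\label{sm}
\end{equation}
Here $\mathcal T$ describes the passage near the saddle and $G$ the passage
along the separatrix; $\lambda$ is the ratio of the forcing frequency to the
frequency of small oscillations. The map of Refs.~\cite{C79,S98} has
$G=G_0$, where $G_0(x,y)=(x,y+\sin x)$.

Since $G_0$ is only the first approximation to the true passage, a generic
law should survive small corrections to it. Fix any $y_*\ge3$. Let
$\mathcal G$ be the space of $C^\infty$ area-preserving diffeomorphisms equal
to $G_0$ at $|y|\ge y_*$, with the $C^\infty$ topology. It is a Baire space.
A property is \emph{generic} in an open set if it holds on a countable
intersection of open dense subsets.

As in Ref.~\cite{S98}, a recurrence is a maximal orbit segment on one side
of the line $y=0$; I take the side $y>0$. Recurrences start in the set
$\mathcal E=\{y>0\}\cap f\{y<0\}$. For $z\in\mathcal E$, let $T_r(z)$ be the
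number of iterations until the orbit leaves $\{y>0\}$, and put
\[
S=\ln\|Df^{T_r}(z)\|,\qquad T_L=T_r/S .
\]
The probability $\mathsf P$ is the normalized area on $\mathcal E$.

By Moser's twist theorem~\cite{M62}, $f$ has invariant curves around the
cylinder at large $y$, so the layer has finite area. The sets
$f^n\{T_r>n\}$, $n\ge0$, are disjoint and lie in it. Therefore $T_r$ has a
finite mean (Kac's argument), and for each fixed map
\begin{equation}
\mathsf P(T_r>t)=o(1/t).
\label{kac}
\end{equation}
This is the only information on the chaos border that will be used.

\section{The separatrix map and the generic relationships}

\begin{theorem}
There are absolute constants $\lambda_0,\varepsilon_0>0$ such that the
following holds for all $\lambda\ge\lambda_0$, all $c$, and a generic $G$ in
\[
\mathcal U=\{G\in\mathcal G:\ \|G-G_0\|_{C^2}<\varepsilon_0\}.
\]
For every $\beta\in[1,7/5]$ there is a sequence $t_j\to\infty$ such that,
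for every $\delta>0$,
\begin{equation}
\mathsf P\left(\Bigl|\frac{\ln T_L}{\ln T_r}-\frac1\beta\Bigr|<\delta
\;\Bigm|\;T_r>t_j\right)\to1,
\qquad
\mathsf P(T_r>t_j)>\frac1{t_j\ln t_j}.
\label{main}
\end{equation}
\end{theorem}

Given any candidate exponent, apply the theorem with a different $\beta$.
Along the resulting sequence, the share of long recurrences that follow the
candidate law tends to zero. In particular this is so for
Eq.~(\ref{quad}). The conditioning in Eq.~(\ref{main}) includes all long
recurrences, wherever they stick.

The mechanism is as follows. A trap of fixed area, fed by a small flux
$\eta$, holds orbits for a time $t\sim1/\eta$. Its contribution to
$\mathsf P(T_r>t)$ is of order $1/t$, and by Eq.~(\ref{kac}) it dominates.
Section~\ref{channel} makes room for such a trap by an arbitrarily small
perturbation. Section~\ref{trap} constructs the trap, and
Section~\ref{count} completes the proof.

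The notation $a\asymp b$ means that $a/b$ lies between positive constants.
I repeatedly \emph{cut off} an area-preserving map $g$ that is close to the
identity on a fixed disc or rectangle, by multiplying its generating
function by a bump function. The result preserves area, equals $g$ on a
prescribed smaller domain and is the identity outside the larger one. Its
$C^r$ distance from the identity grows at most by a constant factor.

\section{A slow channel in the chaotic layer}
\label{channel}

\subsection{Homoclinic tangencies}

Call $z=(x,0)$ the initial point of a \emph{link} of length $n$ if
$f(z),\dots,f^{n-1}(z)$ lie in $\{y>0\}$ and $\Phi(z)$ lies on $\{y=0\}$,
where $\Phi=G\circ f^{n-1}$. Links represent homoclinic orbits of the
pendulum. The \emph{multiplicity} of a link is the order of the zero of the
$y$ component of $\Phi(\cdot,0)$.

If $g$ is supported in a small disc around $z$, replacing $G$ by $G\circ g$
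replaces $\Phi$ by $\Phi\circ g$. Distinct links have no common points, so
their maps $\Phi$ can be perturbed at will and independently.

\begin{lemma}
\label{l1}
For suitable $\lambda_0,\varepsilon_0$, an arbitrarily small perturbation of
any $G\in\mathcal U$ has a link of multiplicity two. If a link of $G$ is
given, the new link can be made distinct from it, and the map $\Phi$ of the
given link can be kept unchanged near its initial point.
\end{lemma}

\begin{proof}
\emph{Two families of curves.} Implied constants are absolute unless
indicated. For $|y'-y|\le0.6$, the relation $G(x,y)=(x',y')$ has a solution
$x=P(y,y')$, $x'=Q(y,y')$, where $P$ and $Q$ are $C^2$-close to
$\arcsin(y'-y)$. Call the numbers $e^{(c-2\pi m)/\lambda}\le2$,
$m\in\mathbb Z$, \emph{levels}. A \emph{word} is a sequence of levels
$h_1,\dots,h_n$ in which neighbours differ by at most $1/2$. The points
$(P(y_j,y_{j+1}),y_j)$ form an orbit if
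\begin{equation}
y_j=h_j\exp\frac{Q(y_{j-1},y_j)-P(y_j,y_{j+1})}{\lambda},\qquad 1\le j\le n.
\label{chain}
\end{equation}
Fix an \emph{end value} $y_0=a\ge0$ with $|a-h_1|\le1/2$, and replace
$P(y_n,y_{n+1})$ by a given $x\in[1,2.2]$. On the set
$|\ln(y_j/h_j)|\le4/\lambda$ the right-hand side is a contraction with
constant $O(1/\lambda)$. The solution defines a graph $y_n=\varphi^-(x,a)$
of slope $O(1/\lambda)$, contained in $f^n\{y=a\}$.

The derivatives $\dot y_j=\partial_ay_j$ satisfy
$\dot y_j=A_j\dot y_{j-1}+B_j\dot y_j+C_j\dot y_{j+1}$, where
$A_j=y_j\partial_1Q/\lambda$, $B_j,C_j=O(1/\lambda)$ and $C_n=0$. Hence
\[
r_j=\frac{\dot y_j}{\dot y_{j-1}}=\frac{A_j}{1-B_j-C_jr_{j+1}},
\qquad |r_j|\asymp\frac{h_j}\lambda .
\]
By the contraction property, a change of $(x,a)$ changes $\ln y_j$ by
$O(2^{-j}+2^{j-n})$. By the last recursion, the same is true of $\ln|r_j|$.
Summing over $j$ shows that $\partial_a\varphi^-$ has a constant sign and
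that $|\partial_a\varphi^-|\asymp U$, where $U$ denotes its maximal modulus.

\emph{Extend} the word by putting in front the level $h$ nearest to $a>0$,
with any new end value $a'$. The new solution is the old one with an end
value $a(1+O(1/\lambda))$. Thus
\begin{equation}
U_{\rm new}\asymp Ua/\lambda,\qquad
\varphi^-_{\rm new}(x,a')-\varphi^-(x,a)=O(U_{\rm new}).
\label{ext}
\end{equation}

I call this the past word. For a second, future, word replace $Q(y_0,y_1)$
by $x$ and fix $y_{n+1}=b$. This gives a graph $y_1=\varphi^+(x,b)$, which
$(G\circ\mathcal T)^n$ maps into $\{y=b\}$. The same estimates hold, with
$V=\max|\partial_b\varphi^+|$ and with extension at the last letter. Put
\[
D(a,b)=\max_{1.2\le x\le2}\,[\,y'-\varphi^+(x',b)\,],\qquad
(x',y')=G(x,\varphi^-(x,a)).
\]
The bracket is close to $\sin x$ plus a constant, so the maximum is attained
inside the interval. Hence $D=0$ means a tangency. The function $D$ is
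monotone in each variable, with slopes of modulus $\asymp U$ and $\asymp V$.
Suppose $D=0$ and extend the past word. By Eq.~(\ref{ext}), the equality
$D=0$ is restored by moving $b$ by $O(U_{\rm new}/V)$, provided this is
small. After extending the future word, it is restored by moving $a$ by
$O(V_{\rm new}/U)$.

\emph{Keeping these corrections small.} Take small constants $\mu$ and
$\delta\ll\mu^3$. Start with empty words, for which $\varphi^-=a$,
$\varphi^+=b$ and $U=V=1$. Then $D=0$ for $a=\delta$ and some $b$ close to
$1$. Extend the future and the past word alternately, in this order. Choose
the new future end values to be $0.7,\,0.4,\,\mu^2,\,\mu^2,\dots$, and each
new past end value to be $\mu$ or $\mu^3$.

After the first pair of extensions, $V/U\asymp1/\delta$. The next two pairs
change this ratio by factors bounded in terms of $\mu$. Each later pair
multiplies it by a factor $\asymp\mu$ or $\asymp1/\mu$, according to the
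past end value chosen. For small $\mu$, these choices can therefore keep
$\delta V/U$ between two constants that depend only on $\mu$. The
corrections to $b$ are then $O_\mu(\delta)$, and those to $a$ are
$O_\mu(1/(\delta\lambda))$. If $\delta$ is small and then $\lambda_0$ is
large, they are negligible compared with the end values. So the process
continues indefinitely, and $U,V\to0$.

\emph{Closing the link.} Stop at a late stage and set $a=b=0$. Then
$D(0,0)=O(U+V)$. Follow $G$ by the vertical translation by $-D(0,0)$, cut
off outside $[1,2.2]\times[0.5,1.5]$. All other steps of the orbit have
$|x|<0.7$ and are unaffected. This gives a link of multiplicity at least
two.

The map of the given link changes slightly, to $\tilde\Phi$. Restore it by
cutting off $g=\tilde\Phi^{-1}\circ\Phi$ in a small fixed disc around its
initial point. The new link can be made to avoid this disc. Indeed, its
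intermediate points have $y>\delta/2$, and its initial point is close to
$(P(0,\mu),0)$ or to $(P(0,\mu^3),0)$, whichever one prefers. A last small
perturbation makes the multiplicity exactly two.
\end{proof}

\begin{lemma}
\label{l2}
For any $r\ge2$, an arbitrarily $C^r$-small perturbation of
$G\in\mathcal U$ has a link whose map $\Phi$ sends a whole interval
$J\times\{0\}$ into $\{y=0\}$.
\end{lemma}

\begin{proof}
I first raise the multiplicity. Let a link of multiplicity $k\ge2$ start at
$(x_1,0)$. The preimage of $\{y=0\}$ under its map is a graph
$y=\varphi^+(X)$, $X=x-x_1$, with a zero of order $k$. Lemma~\ref{l1} adds a
link of multiplicity two, ending at some $(x_2,0)$. Its map sends $\{y=0\}$
to a graph $y=\varphi^-(s)=as^2+\dots$, where $s=x-x_2$ and $a\ne0$.

Let $\epsilon=e^{(c+x_2-x_1-2\pi m)/\lambda}$ with $m\to\infty$. Translate
the second graph vertically so that its height at $s=s_0$ is
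$y_0=\epsilon e^{s_0/\lambda}$. Its image under $\mathcal T$ passes through
$(X,y)=(0,y_0)$ and is given by
\begin{equation}
y=y_0e^{(s-s_0-X)/\lambda}=y_0+\varphi^-(s)-\varphi^-(s_0).
\label{image}
\end{equation}
For a parameter $\vartheta\ne0$, define $d$, $s_0$ and $L$ by
\[
d=\vartheta\,\epsilon^{(k+1)/(2k-1)},\qquad
(\varphi^-)'(s_0)-y_0/\lambda=2ad,\qquad L=d^2/y_0 .
\]
All three tend to zero, and so does the translation. Substitute
$s=s_0+d\cdot v$ and $X=L\xi$ in the second equality of Eq.~(\ref{image}),
and divide by $d^2$. The equation converges, with all derivatives, to
$2av+av^2=-\xi/\lambda$. Hence $v(\xi)\to\sqrt{1-\xi/(a\lambda)}-1$ near
$\xi=0$. The derivatives $v_j$ of this limit at zero are nonzero for all
$j\ge1$. The first equality now gives
\[
\frac{d^jy}{dX^j}(0)=O(\epsilon)+y_0\,d\,L^{-j}\,(v_j/\lambda+o(1)),
\qquad y_0\,d\,L^{-k}\to\vartheta^{1-2k}.
\]
The power $1-2k$ is odd. By the intermediate value theorem, $\vartheta$ can
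be chosen so that the $k$th derivative equals that of $\varphi^+$. The lower
derivatives tend to zero. Perturb the first link so as to add their Taylor
polynomial to $\varphi^+$. The two links then join into one of multiplicity
at least $k+1$.

After finitely many steps, $\varphi^+=O(X^{r+1})$. Making $\varphi^+$ vanish
on a short interval around $X=0$ is then a $C^r$-small change.
\end{proof}

\subsection{A degenerate periodic point}

Near $J\times\{0\}$, area preservation gives
$\Phi(x,y)=(X(x)+O(y),\,y/X'(x)+O(y^2))$ for some function $X$. Put
$y=\epsilon Y$, where now $\epsilon=e^{-2\pi m/\lambda}$. Precede $\Phi$ by
the shear $Y\mapsto Y+\psi(x)$. For $\psi$ bounded in $C^r$, this is a
perturbation of size $O(\epsilon)$. In the coordinates $(x,Y)$, the map
$f^n$ is this shear followed by an area-preserving map $\Psi_\epsilon$. As
$\epsilon\to0$, the latter converges smoothly, away from $Y=0$, to
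\begin{equation}
\Psi_0(x,Y)=\bigl(X(x)+c-\lambda\ln|Y/X'(x)|,\;Y/X'(x)\bigr).
\label{psi0}
\end{equation}
Let $N=2r+2$ and $p=N+3$.

\begin{lemma}
\label{l3}
There are functions $\psi$, bounded with all derivatives as $\epsilon\to0$,
for which $f^n$ has an orbit $(x_j,Y_j)$ of period $p$, with fixed distinct
$x_j\in J$ and $Y_j\asymp1$, such that in the coordinates
$z=(z_1,z_2)=(x-x_1,Y-Y_1)$
\[
F(z):=f^{np}(z)=z+(\partial_2\mathcal H,-\partial_1\mathcal H)+O(|z|^{N+1}),
\qquad \mathcal H=z_1^Nz_2+z_2^{N+1}.
\]
\end{lemma}

\begin{proof}
Choose distinct interior points $x_1,\dots,x_p$ of $J$. By
Eq.~(\ref{psi0}) and the implicit function theorem, there are $Y_j^+$ such
that $\Psi_\epsilon(x_j,Y_j^+)=(x_{j+1},Y_{j+1})$ with $Y_{j+1}>0$. Put
$\psi(x_j)=Y_j^+-Y_j$.

Let $\tau_j\ne0$ be the upper right entry of $D\Psi_\epsilon(x_j,Y_j^+)$.
The $x$ components $\xi_j$ of a tangent vector along the orbit satisfy
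\[
\xi_{j+1}/\tau_j+\xi_{j-1}/\tau_{j-1}=\omega_j\xi_j ,
\]
where $\omega_j$ equals $\psi'(x_j)$ plus a fixed number and is thus free.
Take $p$ pairwise non-parallel vectors $e_j$ in the plane, indexed
cyclically. Since $p$ is odd, they can be rescaled so that
$\det(e_j,e_{j+1})=\tau_j$, provided that
$\prod_j\tau_j\det(e_j,e_{j+1})>0$. A reflection of the plane reverses this
sign, so the condition can be met. Then $e_{j+1}/\tau_j+e_{j-1}/\tau_{j-1}$
is parallel to $e_j$, which defines $\omega_j$. With this choice, all
solutions have the form $\xi_j=\langle e_j,\zeta\rangle$ and are periodic.
So $DF(0)$ is the identity, and the $\xi_j$ are pairwise non-proportional
linear forms in $z$.

Suppose that $F(z)-z$ has no terms of degree less than $d$, where
$2\le d\le N$. By area preservation, its terms of degree $d$ form a
Hamiltonian vector field. Adding $s(x-x_j)^d$ to $\psi$ near $x_j$ adds
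$-s\,\xi_j^{d+1}/(d+1)$ to the Hamiltonian and leaves lower degrees
unchanged. As $p\ge d+2$, the powers $\xi_j^{d+1}$ span the homogeneous
polynomials of degree $d+1$. So the terms of degrees $2,\dots,N$ can be
prescribed in turn. All choices can be made continuous in $\epsilon\ge0$.
\end{proof}

Since $N$ is even, the step $\Delta z=F(z)-z$ satisfies
\begin{equation}
\Delta z_1\asymp|\Delta z|\asymp|z|^N
\label{mono}
\end{equation}
in a disc independent of $\epsilon$. Orbits of $F$ thus drift to the right
along polygonal lines of bounded slope.

\subsection{Entrance, exit and the place for a trap}
\label{ramps}

\emph{Ramps.} Fix a small $\sigma>0$ and an integer $M$. By
Eq.~(\ref{mono}), there is $\ell\in(0,\sigma)$ such that a drifting orbit
has at most one point in each of the two strips
$\sigma\le\pm z_1<\sigma+\ell$. Put $\sigma_i=\sigma+i\ell/M$. For
$i=1,\dots,M$, define the $i$th \emph{variant} of the map by adding to
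$\psi$ a smooth function that equals
\[
0\ \text{ on }[-\sigma_{i-1},\sigma_{i-1}],\qquad
\Omega\ \text{ on }[-3\sigma,-\sigma_i],\qquad
-\Omega\operatorname{sgn}X'\ \text{ on }[\sigma_i,3\sigma],
\]
and vanishes at $|z_1|\ge4\sigma$. Here $\Omega$ is a large constant. The
letter $F$ continues to denote the map without this addition.

Consider an orbit of $F$ that passes close to $z=0$ and crosses the strip
$|z_1|\le2\sigma$. Call it \emph{spoiled} for variant $i$ if it has a point
with $\sigma_{i-1}<|z_1|<\sigma_i$. Each orbit is spoiled for at most two
variants.

An unspoiled orbit gives a complete recurrence of the variant. Indeed, let
$(x,Y)$ be its last point with $z_1\le-\sigma_i$. In the variant, the point
$(x,Y-\Omega)$, which lies below the line $y=0$, takes its place and joins
the orbit. At the first point with $z_1\ge\sigma_i$, Eq.~(\ref{psi0}) shows
that the next application of $f^n$ ends at a negative $Y$, bounded away from
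zero. In between, the orbit stays in $\{y>0\}$.

Now fix $\epsilon$ so small that all $M$ variants are as close as required
to the map of Lemma~\ref{l2}.

\emph{The channel.} Let $z^0=(0,\rho)$ with $\rho$ small, and
$v=F(z^0)-z^0$. The vector $v$ is nearly horizontal and $|v|\asymp\rho^N$.
Consider $g(z)=F^{-1}(z+v)$ on the disc of radius $\rho^2$ around $z^0$.
After rescaling this disc to unit size, $g$ is within $O(\rho^{N-1})$ of the
identity in $C^r$. Cut it off, and replace $G$ by $G\circ g$ in all
variants. In the coordinates $z$, this change is $O(\rho^{N+1})$ in $C^0$,
so Eq.~(\ref{mono}) persists. It is $O(\rho^{N+1-2r})$ in $C^r$.

Now $F$ is exactly the translation by $v$ on the concentric disc of half the
radius. Rotating and rescaling gives coordinates $(u,w)\in[-8,8]^2$ inside
it, in which
\begin{equation}
F(u,w)=(u+\kappa,w),\qquad\kappa\asymp\rho^{N-2}.
\label{transl}
\end{equation}
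A \emph{plug} is an area-preserving diffeomorphism $\Pi$ that coincides with
this translation outside $[-6,6]^2$. It can be substituted for $F$ by one
more change $G\to G\circ g$. If $\|\Pi-\mathrm{id}\|_{C^r}\le C\kappa$ with
$C$ independent of $\rho$, this change is $O(\rho^{N-2r})=O(\rho^2)$ in
$C^r$.

By Eq.~(\ref{mono}), orbits through the channel stay at a distance at least
of order $\rho$ from $z=0$. Hence their parts between the ramps and the plug
have bounded duration and bounded derivative. These bounds do not depend on
the plug.

\section{A trap with a prescribed exponent}
\label{trap}

Orbits arrive at a plug through the strip $-7\le u<-7+\kappa$, and have
\emph{crossed} it when they reach $u\ge7$. Shares of orbits are measured by
area in this strip.

\begin{lemma}
\label{l4}
Let $0<\alpha<2/7$ and $r\ge2$. There is a constant $C$ such that, for every
small $\kappa$ and all sufficiently small $\eta\ge0$, there are $C^r$ plugs
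$\Pi_\eta$ with $\|\Pi_\eta-\mathrm{id}\|_{C^r}\le C\kappa$ and the following
properties as $\eta\to0$.
\begin{enumerate}
\item[(a)] Orbits arriving with $|w|>8\eta$ are the same for $\Pi_\eta$ and
$\Pi_0$.
\item[(b)] Of those arriving with $\eta<|w|\le8\eta$, a share $1-o(1)$ cross
in $o(1/\eta)$ steps.
\item[(c)] Of those arriving with $|w|<\eta$, a share $1-o(1)$ cross in a
number $l$ of steps such that
\[
\eta^{-1}<l<\eta^{-1}\ln(1/\eta),\qquad
\ln\|D\Pi_\eta^{\,l}\|=\eta^{-\alpha+o(1)}.
\]
\end{enumerate}
\end{lemma}

The trap consists of two vortices with a thin stream between them. A kick
throws an orbit from the stream into one of the vortices. The orbit is
kicked again on each turn, until it falls back into the stream.

\subsection{The flow}

Fix an integer $k\ge r+2$ with $1/k<1-7\alpha/2$, and write $s_+=\max(s,0)$.
Choose the following functions, smooth except where the formulas say
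otherwise.
\begin{itemize}
\item $A(u)$ is even and nondecreasing in $|u|$; it equals $(|u|-3)_+^k$ for
$|u|\le7/2$ and $1$ for $|u|\ge5$.
\item $\theta(w)$ is odd; it vanishes on $[0,4]$, is positive for $w>4$ and
equals $w$ for $w\ge5$.
\item $b(u)$ is even and nonincreasing in $|u|$; it equals $1$ for $|u|\le1$
and $(2-|u|)_+^k$ for $|u|\ge3/2$.
\item $\Gamma(w)$ equals $\sin w$ on $[-\pi,\pi]$, has support in $(-4,4)$,
and $|\Gamma|\le1$.
\item $\chi$ takes values in $[0,1]$, equals $1$ on $[0,1]$ and vanishes on
$[2,\infty)$.
\end{itemize}
Consider the flows $\dot u=\partial_wH$, $\dot w=-\partial_uH$ of
\begin{equation}
H_0=Aw+(1-A)\theta,\qquad
H_\eta=H_0+\bigl[\,b+\eta\,\chi(A/\eta)\,\bigr]\,\Gamma\quad(\eta>0).
\label{ham}
\end{equation}
Both functions equal $w$ outside $[-5,5]^2$. They are bounded in $C^{r+1}$
on this square, because the $j$th derivative of $\eta\chi(A/\eta)$ is
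$O(\eta^{1-j/k})$. The function $H_0$ vanishes exactly on the axis $w=0$ and
on the rectangle $Z=[-3,3]\times[-4,4]$.

Let $\Pi_0$ be the time-$\kappa$ map of $H_0$. Let $\Pi_\eta$ be the
time-$\kappa$ map of $H_\eta$ followed by a kick, which is supported near
the origin and is defined below. Write $E$ for the value of $H_\eta$; on
arrival, $E=w$.

The two Hamiltonians differ only where $A\le2\eta$ and $|w|<4$. There
$|H_0|\le8\eta$, which proves (a).

On the boundary of $Z$ one has $|H_\eta|\le\eta$. So the orbits in (b) never
enter $Z$, and they stay in $\{|H_0|\le9\eta\}\setminus Z$. The area of this
set within $|u|\le7$ tends to zero. The iterates of the arrival set are
disjoint, and that set has area $14\kappa\eta$. Hence the mean number of
steps is $o(1/\eta)$, and (b) follows from Markov's inequality. The same
argument, with the area of the whole square, gives the upper bound on $l$
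in (c).

In the strip $|w|\le\pi/2$ one has $H_\eta=Aw+(b+\eta\chi)\sin w$, and
$A+\eta\chi\ge\eta$. So each level $|E|<\eta$ is a graph over the whole
$u$ axis there, with $|\sin w|\le|E|/\eta$. These graphs form the
\emph{stream}. On $-3\le u\le-2$ its speed is at most $\eta$, which gives the
lower bound on $l$ in (c).

For $|u|\le3$ and $|w|\le\pi$ one has $H_\eta=a(u)\sin w$, where $a=b+\eta$.
The levels $\eta<|E|\ll1$ are closed curves in $|u|<2$; they form the two
vortices. On them $\dot u=\pm\sqrt{a^2-E^2}$. Substituting $a=|E|\cosh s$
near the turning points, one finds the period
\[
\tau(E)=2\int_{a>|E|}\frac{du}{\sqrt{a^2-E^2}}
=\frac4k\int_0^\infty(|E|\cosh s-\eta)^{1/k-1}\,ds+\tau_1(E).
\]
Here $\tau_1$ is bounded in $C^2$ for small $E$, since it consists of
integrals over $a\ge2^{-k}$. Differentiate, and use
$(|E|-\eta)\cosh s\le|E|\cosh s-\eta\le|E|\cosh s$. This gives
\begin{equation}
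C^{-1}|E|^{1/k-2}\le|\tau'|\le\frac{C}{(|E|-\eta)^2},\qquad
|\tau''|\le\frac{C\,|\tau'|}{|E|-\eta}.
\label{period}
\end{equation}

\subsection{The kick}

Put
\[
R=\eta^{-\alpha/2},\qquad B=\ln(1/\eta),\qquad n=\lfloor BR^2\rfloor,
\qquad K=B^4R^4 .
\]
Near the origin and along the stream, let $\kappa\phi$ be the time of flight
from the line $u=0$. The area form is $\kappa\,d\phi\,dE$, and one step of
the flow adds $1$ to $\phi$. Take a smooth function $\zeta$ supported in
$(-1,1)$ with $\sum_{j\in\mathbb Z}\zeta(\phi+j)=1$. The kick is the shear
\[
E\mapsto E-\frac{\eta R}{2\pi}\,\frac{d}{d\phi}\bigl[\zeta(\phi)\cos2\pi\phi\bigr],
\]
with its Hamiltonian cut off between $|E|=1/4$ and $|E|=1/2$. For fixed
$\kappa$ it tends to the identity in $C^\infty$, because $\eta R\to0$.

In one passage near the origin, the kicks add up to $\eta R\sin2\pi\phi$.
With $I=E/(\eta R)$, successive passages therefore obey
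\begin{equation}
I'=I+\sin2\pi\phi,\qquad \phi'=\phi-\Theta(I')\pmod1,
\label{fermi}
\end{equation}
where $\Theta(I)=\tau(\eta RI)/\kappa$. The orbit leaves along the stream as
soon as $|I'|<1/R$. The initial data are uniformly distributed on
$0\le\phi<1$, $|I|<1/R$.

Call $(1+1/B)/R\le|I|\le BR$ the \emph{regular zone}. There
Eq.~(\ref{period}) gives $|\Theta'|\ge C^{-1}B^{-2}R^{-3}\eta^{1/k-1}$. By
the choice of $k$, it follows that for small $\eta$
\begin{equation}
K\le|\Theta'|\le\eta^{-2},\qquad |\Theta''|\le CBR\,|\Theta'| .
\label{twist}
\end{equation}
This is the only step that needs the bound $2/7$.

\subsection{Comparison with a random walk}

A \emph{standard curve} is a graph $I=g(\phi)$ over $[0,1)$ with
$|g'|\le2/K$ and $|g''|\le1$. The initial lines $I=\mathrm{const}$ are
standard. On a standard curve put $h=g+\sin2\pi\phi$. Points at which $h$
lies outside the regular zone are \emph{stopped}. Of the others, discard
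those with $|\cos2\pi\phi|<K^{-1/2}$.

What remains is a bounded number of intervals. On them
$|h'|\ge|\cos2\pi\phi|$, and the expansion factor
$\Lambda=d\phi'/d\phi=1-\Theta'(h)h'$ satisfies
\begin{equation}
|\Lambda|\ge|\Theta'h'|/2\ge K^{1/2}/2 .
\label{expand}
\end{equation}
Cut the intervals where $\phi'$ is an integer, and discard the incomplete
pieces at their ends. The total length discarded is $O(K^{-1/2})$. The image
of each complete piece has slope $h'/\Lambda$ and second derivative
$(h''+\Theta''h'^3)/\Lambda^3$, so it is a standard curve. Moreover,
\[
\Bigl|\frac{d\ln|\Lambda|}{d\phi'}\Bigr|
=\frac{|\Theta''h'^2+\Theta'h''|}{\Lambda^2}
\le C\Bigl(K^{-1/2}+\frac1{K\cos^22\pi\phi}\Bigr).
\]
The right-hand side is bounded, varies by a bounded factor on each piece,
and has integral $O(K^{-1/2})$ over the pieces. Start from the uniform
measure, and replace its image on each new curve by the uniform measure of
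the same mass. By the last estimate, the error in total variation is
$O(K^{-1/2})$.

Now consider an auxiliary process in which $\phi$ is drawn afresh, uniformly,
on each new curve. Maps do not increase the total variation distance, so the
errors add. Up to the $n$th passage, the joint law of the sequence of curves
and the stopping point is thus the same in both processes, within
$O(nK^{-1/2})=O(1/B)$. The total mass discarded has the same bound. In the
auxiliary process the phases $\phi_i$ are independent, and the value of $I$
after $j\le n$ passages differs from
\[
W_j=I_0+\sum_{i<j}\sin2\pi\phi_i
\]
by at most $2n/K=o(1/(BR))$.

The characteristic function of one step of $W_j$ is the Bessel function
$J_0$, whose cube is integrable. By the local limit theorem for
densities~\cite[XV.5]{F71}, the sum of $j\ge3$ steps has density at most
$Cj^{-1/2}$. For large $j$, this density is at least $C^{-1}j^{-1/2}$ on
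$[-1,1]$. For $j=1,2$, an interval of length $s$ has probability
$O(\sqrt s)$. So the probability of visiting a given interval of length $s$
at some time $1\le j\le j_*$ is
\begin{equation}
O(\sqrt s+s\sqrt{j_*}\,).
\label{visit}
\end{equation}

Let $\nu$ be the first $j\ge1$ with $|W_j|<1/R$. Each of the following
events has probability $o(1)$.
\begin{enumerate}
\item[(1)] $\nu\le R^2/B$. This follows from Eq.~(\ref{visit}).
\item[(2)] Some $W_j$, $0\le j\le n$, is within $2/(BR)$ of $\pm1/R$. This
follows from Eq.~(\ref{visit}) and the uniform distribution of $I_0$.
\item[(3)] Some $|W_j|$, $j\le n$, exceeds $BR/2$. Kolmogorov's inequality
bounds the probability by $O(1/B)$.
\item[(4)] $\nu>n$. Consider, for $n/2\le j\le n$, the event that
$|W_j|<1/R$ and the walk avoids this interval during the next $n$ steps.
These events are disjoint. By the lower bound on the density, each has
probability at least $C^{-1}n^{-1/2}R^{-1}\Pr(\nu>n)$. Hence
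$\Pr(\nu>n)=O(R/\sqrt n)=O(B^{-1/2})$.
\end{enumerate}

It follows that a share $1-o(1)$ of the true orbits enter with
$|E|\le(1-1/B)\eta$, make between $R^2/B-1$ and $BR^2$ turns along standard
curves in the regular zone, and leave with $|E|\le(1-1/B)\eta$. By
Eqs.~(\ref{twist}) and (\ref{expand}), each turn expands the tangent to the
curve by a factor of at least $2$, and its derivative has norm
$O(\eta^{-2})$. The logarithm of the norm of the product is thus
$\eta^{-\alpha+o(1)}$.

On the entering and leaving parts of the stream,
$\partial_wH_\eta\ge\eta\cos w\ge\eta B^{-1/2}$. Since
$\kappa\phi=\int_0^u du/\partial_wH_\eta$, the derivatives of the change from
$(u,w)$ to $(\phi,I)$, and of its inverse, are bounded by a fixed power of
$1/\eta$. They alter the logarithm by $O(B)$ only. This proves (c) and
completes the proof of Lemma~\ref{l4}.

\section{Statistics of the long recurrences}
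\label{count}

For $0<\alpha<2/7$ and an integer $j\ge2$, let $\mathcal O(\alpha,j)$ be the
set of $G\in\mathcal U$ for which there is an integer $t>j$ with
\begin{equation}
\mathsf P\left(\Bigl|\frac{\ln S}{\ln T_r}-\alpha\Bigr|<\frac1j
\;\Bigm|\;T_r>t\right)>1-\frac1j,\qquad
\mathsf P(T_r>t)>\frac1{t\ln t}.
\label{open}
\end{equation}

\emph{This set is open.} Almost every orbit avoids the line $y=0$, and
almost every recurrence is finite. For such a point, membership in
$\mathcal E$ and the value of $T_r$ do not change under sufficiently
$C^1$-small changes of $G$, while $S$ varies continuously. By dominated
convergence and Fatou's lemma, the strict inequalities~(\ref{open}) persist.

\emph{This set is dense.} Take $G\in\mathcal U$, $r\ge2$ and a large $M$.
Perform the constructions of Section~\ref{channel} and insert the plug
$\Pi_\eta$. All $M$ variants are as close to $G$ in $C^r$ as one wishes. Fix
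everything except $\eta$, let $\eta\to0$, and put $t=\lfloor1/\eta\rfloor$.

Let $\mathcal D$ be the part $|w|\le8\eta$ of the arrival strip. Denote its
area in the coordinates $(x,y)$ by $8m$, so that $m\asymp\eta$. Each orbit is
spoiled for at most two variants. Hence, for some variant, the spoiled
points of $\mathcal D$ have area at most $16m/M$. Take this variant.

A recurrence can reach the plug only through the arrival strip. If it avoids
$\mathcal D$, then by Lemma~\ref{l4}(a) it is also a recurrence of the same
variant with the plug $\Pi_0$. There are only $M$ such maps, and they do not
depend on $\eta$. By Eq.~(\ref{kac}), the recurrences that avoid $\mathcal D$
and have $T_r>t$ occupy an area $o(\eta)=o(m)$ of $\mathcal E$.

To each of the other recurrences assign its first point in $\mathcal D$.
This assignment is injective and preserves area. By Section~\ref{ramps}, an
unspoiled point of $\mathcal D$ that crosses the plug in $l$ steps belongs to
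a recurrence which crosses it exactly once. For this recurrence,
\[
T_r=ql+O(1),\qquad T_r\ge l,\qquad S=\ln\|D\Pi_\eta^{\,l}\|+O(1),
\]
where $q$ is the fixed integer with $F=f^q$. By Lemma~\ref{l4}(b), the
unspoiled points with $|w|>\eta$ contribute an area $o(m)$ to $\{T_r>t\}$. By
Lemma~\ref{l4}(c), all unspoiled points with $|w|<\eta$, apart from an area
$o(m)$, give
\[
T_r>t,\qquad \ln S/\ln T_r=\alpha+o(1).
\]

Thus, within $\{T_r>t\}$, the recurrences with the required exponent occupy
an area of at least $m(1-16/M-o(1))$, and all others at most $m(16/M+o(1))$.
Since $m\asymp1/t$, both inequalities~(\ref{open}) hold if $M$ is large and
then $\eta$ is small. Finally, mollify $H_\eta$. This makes the map
$C^\infty$, changes it arbitrarily little in $C^r$, and
preserves~(\ref{open}) by the argument for openness.

\emph{End of the proof.} A generic $G\in\mathcal U$ belongs to
$\mathcal O(\alpha,j)$ for all rational $\alpha\in(0,2/7)$ and all $j$. Given
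$\beta\in[1,7/5]$, choose such rationals $\alpha_j\to1-1/\beta$. Let $t_j$ be
the time supplied by $\mathcal O(\alpha_j,j)$. Since
$\ln T_L/\ln T_r=1-\ln S/\ln T_r$, the inequalities~(\ref{open}) give
Eq.~(\ref{main}). \qed

\section{Conclusions}

For every sufficiently large frequency ratio $\lambda$ and every $c$, a
generic smooth map near the SM has no asymptotic power law between the
recurrence and Lyapunov times. Each exponent from $1$ to $7/5$ describes
nearly all long recurrences on some unbounded sequence of time scales. On
these scales the quadratic law~(\ref{quad}) describes a vanishing share of
them. The distribution of recurrences there comes within a logarithm of the
limit~(\ref{kac}) set by the conservation of area.

The scope of the result is limited in three ways.

\noindent
(1)~Genericity is topological. The theorem does not decide the behaviour of
the single map $G_0$, or of almost every member of a finite-parameter family.

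\noindent
(2)~The constant $\lambda_0$ and the times $t_j$ have not been estimated,
and they may be very large. The theorem therefore does not contradict the
nearly quadratic correlations seen over finite ranges of time, such as those
of Ref.~\cite{S98} at $\lambda=3.22$.

\noindent
(3)~The endpoint $7/5$ comes from the error $K^{-1/2}$ per turn in the
comparison with a random walk, and I do not claim that it is sharp. Whether
the exponent $2$ also occurs generically on time scales of its own remains
open.

\end{document}
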